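\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Def}[Th]{Definition}
\newtheorem{DefLem}[Th]{Definition and Lemma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}
\newcommand{\st}{\stackrel{st}{\cong}}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathrm H}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\OO}{\mathcal O}
\newcommand{\SC}[1]{$(\mathrm{SC}_{#1})$}
\newenvironment{pf}{\noindent{\bf proof.} }{\quad (q.e.d.)\par\medskip}

\begin{document}
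\begin{center}
{\large\bf Modules represented by syzygies of modules of large grade}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
{\small For every Noetherian local ring and every $r\ge 1$, we determine which modules are stably equivalent to the $r$-th syzygy of a module of grade at least $r$. Besides two local conditions there is exactly one obstruction, a class in a Grothendieck group. We deduce a characterization, for all $r$, of the rings over which every $r$-th syzygy has this form. It extends Kato's characterizations of domains ($r=1$) and factorial rings ($r=2$), and it needs no Gorenstein or completeness hypothesis. For $r=3$ the new invariant is the Chow group of codimension two.}

\vspace{5mm}
2020 Mathematics Subject Classification: 13D02, 13D15, 13C14, 14C15

\section{Introduction}

Let $R$ be a commutative Noetherian local ring. Two finitely generated modules are stably equivalent if they become isomorphic after adding free summands. We say that $M$ is {\em represented in grade $r$} if it is stably equivalent to the $r$-th syzygy of a module of grade at least $r$.

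A stable class does not determine the properties of its representatives, so one asks when a representative of a prescribed kind exists. Kato \cite{K1} treated this question for monomorphisms, following Auslander and Bridger \cite{ABr}. She found the obstruction in a homology module, and showed that torsionlessness of the kernel decides the matter when the total ring of fractions is Gorenstein. For the map $M\to 0$ the question is whether $M$ embeds in a free module. Repeating such embeddings exhibits $M$ as an $r$-th syzygy, but gives no control of the support of the last cokernel.

Our aim is to decide when that cokernel can have grade $r$. Over a Gorenstein ring this amounts to recognizing the Cohen--Macaulay approximations \cite{AB} of modules of codimension $r$. Such a ring is said to satisfy \SC r if all maximal Cohen--Macaulay modules arise in this way. Yoshino and Isogawa \cite{YI} proved that a complete normal Gorenstein ring of dimension two satisfies \SC2 exactly when it is factorial. Kato \cite{K2} proved, for complete Gorenstein rings of any dimension at least $r$, that \SC1 characterizes domains and \SC2 characterizes factorial rings. For general $r$, Matsui and Takahashi \cite{MT} solved the problem up to direct summands, where the answer is regularity in codimension $r-1$. Bartels \cite{Ba} gave an inductive criterion. As far as we know, no intrinsic characterization was available for any $r\ge 3$.

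We first treat a single module, over an arbitrary local ring. To a module which is free at the primes of depth less than $r$ we attach a class $o_r(M)$ in a Grothendieck group.

\begin{quote}
Theorem \ref{main}: $M$ is represented in grade $r$ if and only if it is an $r$-th syzygy, it is free at every prime $\p$ with $\depth R_\p<r$, and $o_r(M)=0$. If $2\le r\le \depth R$, it is then stably the $r$-th syzygy of $R/I$ for an ideal $I$ of grade $r$.
\end{quote}

The proof starts from the extension theorem of Thomason and Trobaugh \cite{TT}. It supplies a perfect complex of uncontrolled length, which we cut down to exactly $r$ terms. The idea of combining that theorem with Koszul complexes comes from the work of Roberts and Srinivas \cite{RS} on modules of finite length and finite projective dimension.

We then turn to rings. Let $G_0(R)$ be the Grothendieck group of finitely generated modules.

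\begin{quote}
Theorem \ref{ring}: Every $r$-th syzygy is represented in grade $r$ if and only if $R_\p$ is regular whenever $\depth R_\p<r$, and $G_0(R)$ is generated by $R$ and the modules of grade at least $r$.
\end{quote}

Lastly we express the criterion by algebraic cycles. Kato's two theorems hold for all Noetherian local rings, and the next condition in the sequence is the vanishing of the Chow group of codimension two (Corollary \ref{chow}). For $r\ge 4$ the vanishing of the Chow groups below codimension $r$ remains sufficient; we do not know whether it is necessary. For cones over smooth projective varieties we give a geometric criterion (Theorem \ref{cone}). It shows that the conditions \SC r are pairwise distinct even for isolated hypersurface singularities.

\section{Preliminaries}

In what follows $(R,\m,k)$ is a commutative Noetherian local ring, $r\ge1$, and modules are finitely generated. We write $M\st N$ for stable equivalence, $\Omega^nM$ for an $n$-th syzygy, and $(-)^*=\Hom_R(-,R)$. Syzygies are taken up to stable equivalence. Recall that
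\[ \grade L=\inf\{\depth R_\p \mid \p\in\Supp L\}, \]
so the zero module has infinite grade. By the depth lemma, an $r$-th syzygy $M$ satisfies
\begin{equation}\label{depth}
\depth M_\p\ge\min\{r,\depth R_\p\}\qquad\text{for all }\p\in\Spec R.
\end{equation}
Complexes are indexed cohomologically. A complex is {\em perfect} if it is isomorphic in the derived category $D(R)$ to a bounded complex of finite free modules. For an open set $U\subset\Spec R$, we denote by $K_0(U)$ the Grothendieck group of perfect complexes on $U$.

\begin{Th}[Thomason--Trobaugh, {\cite[5.2.2]{TT}}]\label{TT}
A perfect complex on $U$ is isomorphic in the derived category to the restriction of a perfect $R$-complex if and only if its class in $K_0(U)$ belongs to $\Z[\OO_U]$.
\end{Th}

Here $\Z[\OO_U]$ is the image of $K_0(R)$, because $R$ is local.

Put $\mathcal P_r=\{\p\mid\depth R_\p<r\}$, and call an open set {\em $r$-large} if it contains $\mathcal P_r$. Thus $\grade L\ge r$ means that $L$ vanishes on an $r$-large open set. For a regular sequence $x=x_1,\dots,x_r$ in $\m$, the set $U_x=\Spec R\setminus V(x)$ is $r$-large. If $\depth R\ge r$, then every $r$-large open set contains some $U_x$, since the ideal of its complement contains such a sequence.

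\begin{Lem}\label{cech}
Let $x=x_1,\dots,x_r$ be a regular sequence, $U=U_x$, and $I_n=(x_1^n,\dots,x_r^n)$. Let $D$ be a bounded complex of $R$-modules.
\begin{enumerate}
\item[1)] If $P$ is perfect, each morphism $P|_U\to D|_U$ in the derived category is the restriction of a morphism $P\otimes^{\mathbf L}I_n\to D$ for some $n$.
\item[2)] If $\HH^b(U,D)=0$, there is a morphism $(R/I_n)^m[-b]\to D$, for some $m,n$, which is surjective on $\HH^b$.
\item[3)] $\HH^b(U,M)=0$ for every module $M$ and every $b\ge r$.
\end{enumerate}
\end{Lem}

\begin{pf}
Local cohomology is given by $\HH^b_{(x)}(D)=\varinjlim\Hom_{D(R)}(R/I_n,D[b])$. From the triangles $I_n\to R\to R/I_n$ it follows that restriction to $U$ is an isomorphism
\[ \varinjlim \Hom_{D(R)}(I_n,D[b])\cong \HH^b(U,D). \]
Applied to $P^*\otimes^{\mathbf L}D$, this gives 1). In 2), a class in $\HH^b(D)$ is a morphism $R\to D[b]$. It vanishes on $I_n$ for large $n$, so it factors through $R/I_n$. Apply this to generators of $\HH^b(D)$. For 3), note that $U$ is a union of $r$ principal open sets.
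\end{pf}

The modules $R/I_n$ and $I_n$ are perfect complexes, since $R/I_n$ is resolved by a Koszul complex in degrees $-r,\dots,0$.

\begin{DefLem}\label{obs}
Suppose $\pd M_\p<\infty$ for all $\p\in\mathcal P_r$. Then $M|_U$ is perfect for some $r$-large $U$. We denote its class by
\[ o_r(M)\in \varinjlim_{U\ r\text{-large}} K_0(U)/\Z[\OO_U]. \]
The function $o_r$ is additive on short exact sequences of such modules. It vanishes on modules of finite projective dimension and on modules of grade at least $r$.
\end{DefLem}

\begin{pf}
The Auslander--Buchsbaum formula gives $\pd M_\p<r$ for $\p\in\mathcal P_r$. So the free locus of $\Omega^rM$, which is open, serves as $U$. The other assertions follow because a finite intersection of $r$-large open sets is $r$-large.
\end{pf}

\section{Representation in grade $r$ and perfect complexes}

\begin{Def}
A module $M$ is {\em represented in grade $r$} if $M\st\Omega^rL$ for a module $L$ with $\grade L\ge r$.
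\end{Def}

The main step is to shorten a perfect complex while changing its restriction to $U_x$ only by a free summand.

\begin{Lem}\label{short}
Let $x=x_1,\dots,x_r$ be a regular sequence and $U=U_x$. Let $M$ be a module which is locally free on $U$, and suppose $[M|_U]\in\Z[\OO_U]$ in $K_0(U)$. Then there is a complex of finite free modules
\[ Q:\quad 0\to Q^0\to Q^1\to\cdots\to Q^{r-1}\to0 \]
such that $Q|_U\cong (M\oplus R^m)|_U$ in the derived category, for some $m\ge0$.
\end{Lem}

\begin{pf}
We proceed in three steps.

1) {\em There is a bounded free complex $Q$ in degrees $\ge0$ with $Q|_U\cong M|_U$.}

By Theorem \ref{TT}, $M|_U$ extends to a perfect $R$-complex. Its dual $P$ satisfies $P|_U\cong M^*|_U$. By Lemma \ref{cech} 1), after replacing $P$ by $P\otimes^{\mathbf L}I_n$, this isomorphism comes from a morphism $f:P\to M^*$. Complete it to a triangle
\[ D\to P\stackrel{f}{\to}M^*\to D[1]. \]
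Then $D|_U=0$.

Suppose that the highest nonzero cohomology of $P$ is in a degree $b>0$. The map $\HH^b(D)\to\HH^b(P)$ is surjective. So Lemma \ref{cech} 2), applied to $D$, gives a morphism
\[ g:(R/I_n)^m[-b]\to D\to P \]
which is surjective on $\HH^b$. Its cone $P'$ is perfect, has $\HH^i(P')=0$ for $i\ge b$, and agrees with $P$ on $U$. As $fg=0$, the morphism $f$ factors through a morphism $P'\to M^*$, which is again invertible on $U$.

After finitely many repetitions $P$ has no cohomology in positive degrees. It is then isomorphic to a bounded free complex in degrees $\le0$. Take $Q$ to be the dual of this complex.

2) {\em We may take $Q$ in degrees $0,\dots,r$.}

Suppose $Q$ lies in degrees $0,\dots,b$ with $b\ge r$. We have $\HH^b(U,Q)=\HH^b(U,M)=0$ by Lemma \ref{cech} 3). Let $K$ be the Koszul resolution of $R/I_n$. For suitable $m,n$, Lemma \ref{cech} 2) gives a chain map
\begin{equation}\label{g}
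g:K^{\oplus m}[-b]\to Q
\end{equation}
which is surjective on $\HH^b$. The cone of $g$ agrees with $Q$ on $U$, and its new terms lie in degrees $b-r-1,\dots,b-1$.

If $b>r$, the cone therefore lies in degrees $0,\dots,b$. Its last differential is surjective, hence split. Removing a contractible summand leaves a free complex in degrees $0,\dots,b-1$. We continue until $b=r$.

3) {\em The term of degree $r$ can be removed at the cost of a free summand.}

Take $g$ as in (\ref{g}) with $b=r$. The complex $K^{\oplus m}[-r]$ begins with $R^m$ in degree $0$. Projection onto this term is a chain map $\pi:K^{\oplus m}[-r]\to R^m$. Let $Q'$ be the cone of
\[ \binom{g}{\pi}:K^{\oplus m}[-r]\to Q\oplus R^m. \]
Then $Q'|_U\cong(M\oplus R^m)|_U$, and $Q'$ lies in degrees $-1,\dots,r$. Its first differential is a split monomorphism, because one component is the identity of $R^m$. Its last differential is a split epimorphism, because $\HH^r(Q')=0$. Removing the two contractible summands leaves a free complex in degrees $0,\dots,r-1$.
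\end{pf}

\begin{Prop}\label{fixed}
In the situation of Lemma \ref{short}, suppose also that $\HH^i_{(x)}(M)=0$ for $i<r$. Then there is an exact sequence
\[ 0\to M\oplus R^m\to Q^0\to\cdots\to Q^{r-1}\to L\to0 \]
with each $Q^i$ free and $\Supp L\subset V(x)$.
\end{Prop}

\begin{pf}
Take $Q$ from Lemma \ref{short} and put $M'=M\oplus R^m$.

If $r=1$, then $M'$ and $Q^0$ become isomorphic after inverting $x_1$. Clearing denominators gives a map $M'\to Q^0$ whose kernel and cokernel are supported in $V(x)$. The kernel is zero, since $\HH^0_{(x)}(M')=0$.

Let $r\ge2$. As $Q$ is a free complex in degrees $\ge0$, we have $\HH^i_{(x)}(Q)=0$ for $i<r$. The same holds for $M'$. For $i\le r-2$, the long exact sequences of local cohomology give
\[ \HH^i(Q)\cong\HH^i(U,Q)\cong\HH^i(U,M')\cong
\begin{cases} M' & (i=0),\\ 0 & (i\neq0).\end{cases} \]
Finally $L=\HH^{r-1}(Q)$ vanishes on $U$, because $Q|_U$ has cohomology only in degree $0$.
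\end{pf}

\begin{Th}\label{main}
The following are equivalent for an $R$-module $M$.
\begin{enumerate}
\item[1)] $M$ is represented in grade $r$.
\item[2)] $M$ is an $r$-th syzygy, $M_\p$ is free for all $\p\in\mathcal P_r$, and $o_r(M)=0$.
\item[3)] $M$ satisfies {\rm(\ref{depth})}, $M_\p$ is free for all $\p\in\mathcal P_r$, and $o_r(M)=0$.
\end{enumerate}
If $2\le r\le\depth R$, they are also equivalent to the following.
\begin{enumerate}
\item[4)] $M\st\Omega^r(R/I)$ for an ideal $I$ of grade $r$.
\end{enumerate}
\end{Th}

\begin{pf}
1) $\Rightarrow$ 2). Let $M\st\Omega^rL$ with $\grade L\ge r$. Then $M$ is locally free outside $\Supp L$, and $o_r(M)=(-1)^ro_r(L)=0$ by Lemma \ref{obs}.

2) $\Rightarrow$ 3) and 4) $\Rightarrow$ 1) are clear.

3) $\Rightarrow$ 1). If $\depth R<r$, then $\m\in\mathcal P_r$, so $M$ is free and we take $L=0$. Otherwise we can choose a regular sequence $x$ of length $r$ such that $M$ is locally free on $U=U_x$ and $[M|_U]\in\Z[\OO_U]$. By (\ref{depth}), $\depth M_\p\ge r$ for all $\p\in V(x)$. Hence $\HH^i_{(x)}(M)=0$ for $i<r$, and Proposition \ref{fixed} applies.

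1) $\Rightarrow$ 4). We embed $L$ in a cyclic module; compare Smoke \cite{Sm}. Choose an ideal $J\subset\m$ which kills $L$ and is generated by a regular sequence of length $r$. The module $J^s/J^{s+1}$ is free over $R/J$ of rank $\binom{s+r-1}{r-1}$, and this rank is unbounded because $r\ge2$. So for some $s\ge1$ there is an epimorphism $J^s\to L$. Its kernel $I$ lies between $J^{s+1}$ and $J^s$, hence has grade $r$. In the exact sequence
\[ 0\to L\to R/I\to R/J^s\to0 \]
the last module is filtered by copies of $R/J$, so its $r$-th syzygy is free. The horseshoe lemma gives $\Omega^r(R/I)\st\Omega^rL$.
\end{pf}

Since $o_r(\Omega M)=-o_r(M)$, the obstruction disappears when direct summands are allowed, as in \cite{MT}.

\begin{Cor}\label{summand}
If $M$ satisfies {\rm(\ref{depth})} and is free at every prime of $\mathcal P_r$, then $M\oplus\Omega M$ is represented in grade $r$.
\end{Cor}

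\begin{Ex}\rm
Let $R=k[[X,Y,Z]]/(X^2-YZ)$ and $M=(X,Y)$. This module is reflexive, and free on the punctured spectrum $U$. The determinant $K_0(U)\to\operatorname{Pic}U$ sends $[M|_U]$ to a nontrivial element. So $o_2(M)\ne0$, and $M$ is not represented in grade $2$. But $\Omega M\cong M$, so $M\oplus M$ is.
\end{Ex}

Over a Gorenstein ring, a Cohen--Macaulay approximation of $L$ is an exact sequence $0\to Y_L\to X_L\to L\to0$ with $X_L$ maximal Cohen--Macaulay and $\pd Y_L<\infty$. It exists for every $L$, and $X_L$ is unique up to stable equivalence \cite{AB}.

\begin{Cor}\label{approx}
Let $R$ be Gorenstein of dimension $d\ge r$. The following are equivalent for a maximal Cohen--Macaulay module $M$.
\begin{enumerate}
\item[1)] $M\st X_L$ for a module $L$ of codimension at least $r$.
\item[2)] $M\st X_L$ for a Cohen--Macaulay module $L$ of codimension $r$.
\item[3)] $M$ is free at all primes of height less than $r$, and $o_r(M)=0$.
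\item[4)] $M$ is represented in grade $r$.
\end{enumerate}
If $r\ge2$, the module $L$ in 2) can be taken cyclic.
\end{Cor}

\begin{pf}
Theorem \ref{main} gives 3) $\Leftrightarrow$ 4), and 2) $\Rightarrow$ 1) is trivial.

1) $\Rightarrow$ 3). Outside $\Supp L$, the module $X_L$ is locally maximal Cohen--Macaulay of finite projective dimension, hence free. Also $o_r(X_L)=o_r(Y_L)+o_r(L)=0$.

3) $\Rightarrow$ 2). The module $\Omega^rM$ satisfies 3) as well. So $\Omega^rM\st\Omega^rL$ with $\grade L\ge r$. We may assume $L\ne0$: for $r\ge2$ take $L=R/I$ as in Theorem \ref{main}, and for $r=1$ add $R/(x_1)$ with $x_1\in\m$ regular. Since $\Omega^rL$ is maximal Cohen--Macaulay, $\depth L\ge d-r\ge\dim L$. Thus $L$ is Cohen--Macaulay of codimension $r$.

For large $n$ we have $\Omega^nM\st\Omega^nL\st\Omega^nX_L$. As $\Omega$ is an autoequivalence of the stable category of maximal Cohen--Macaulay modules, $M\st X_L$.
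\end{pf}

\section{Representation in grade $r$ and algebraic cycles}

We now ask when the conditions of Theorem \ref{main} hold for all $r$-th syzygies. Let $F^r\subset G_0(R)$ be the subgroup generated by the modules of grade at least $r$.

\begin{Prop}\label{class}
Suppose $R_\p$ is regular for all $\p\in\mathcal P_r$. A module $M$ satisfying {\rm(\ref{depth})} is represented in grade $r$ if and only if $[M]\in\Z[R]+F^r$.
\end{Prop}

\begin{pf}
If $M\st\Omega^rL$, then $[M]\equiv(-1)^r[L]$ modulo $\Z[R]$. This gives necessity.

Conversely, for $\p\in\mathcal P_r$ the module $M_\p$ has maximal depth over a regular ring, so it is free. By Lemma \ref{obs}, $o_r$ is defined for every module. It induces a homomorphism on $G_0(R)$ which kills $\Z[R]+F^r$. Hence $o_r(M)=0$, and Theorem \ref{main} applies.
\end{pf}

\begin{Th}\label{ring}
The following are equivalent for a Noetherian local ring $R$.
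\begin{enumerate}
\item[1)] Every module satisfying {\rm(\ref{depth})} is represented in grade $r$.
\item[2)] Every $r$-th syzygy is represented in grade $r$.
\item[3)] For some $n$, every $n$-th syzygy is represented in grade $r$.
\item[4)] $R_\p$ is regular whenever $\depth R_\p<r$, and $G_0(R)=\Z[R]+F^r$.
\end{enumerate}
If $R$ is Gorenstein of dimension at least $r$, they are equivalent to the following.
\begin{enumerate}
\item[5)] Every maximal Cohen--Macaulay module is stably the Cohen--Macaulay approximation of a Cohen--Macaulay module of codimension $r$.
\end{enumerate}
\end{Th}

\begin{pf}
1) $\Rightarrow$ 2) $\Rightarrow$ 3) are clear, and 4) $\Rightarrow$ 1) is Proposition \ref{class}.

3) $\Rightarrow$ 4). For $\p\in\mathcal P_r$, the module $\Omega^n(R/\p)$ is free at $\p$. So the residue field of $R_\p$ has finite projective dimension, and $R_\p$ is regular. For any module $N$ we have $\Omega^nN\st\Omega^rL$ with $\grade L\ge r$. Hence $[N]\equiv\pm[L]$ modulo $\Z[R]$.

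In the Gorenstein case, Corollary \ref{approx} gives 1) $\Rightarrow$ 5) $\Rightarrow$ 3), with $n=\dim R$.
\end{pf}

We say that $R$ satisfies \SC r if 1)--4) hold. By 5), this extends the usual definition. Condition 4) shows that \SC r implies \SC{r-1} for $r\ge2$, and that it passes to localizations.

The first half of 4) is equivalent to Serre's conditions $(R_{r-1})$ and $(S_r)$. When it holds and $i\le r$, a module has grade at least $i$ exactly when all primes in its support have height at least $i$.

Let $A^i(R)$ be the Chow group of codimension $i$, in the form introduced by Claborn and Fossum \cite{CF}. It is the free abelian group on the primes of height $i$, modulo the cycles
\[ \sum_{\hgt\mathfrak q=i}\ell\big((R/(\p,u))_{\mathfrak q}\big)\,[\mathfrak q]
\qquad(\hgt\p=i-1,\ u\in R\setminus\p). \]
For a normal domain, $A^1(R)$ is the divisor class group.

\begin{Cor}\label{chow}
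Let $R$ be a Noetherian local ring.
\begin{enumerate}
\item[1)] $R$ satisfies \SC1 if and only if it is a domain.
\item[2)] $R$ satisfies \SC2 if and only if it is factorial.
\item[3)] $R$ satisfies \SC3 if and only if it is factorial, satisfies $(R_2)$ and $(S_3)$, and has $A^2(R)=0$.
\item[4)] A domain with $(R_{r-1})$ and $(S_r)$ satisfies \SC r if $A^i(R)=0$ for $0<i<r$.
\end{enumerate}
\end{Cor}

\begin{pf}
1) The conditions $(R_0)$ and $(S_1)$ say that $R$ is reduced. Then $G_0(R)/F^1$ is free on the minimal primes, and $[R]$ generates it exactly when there is only one.

4) For a domain, $G_0(R)=\Z[R]\oplus F^1$. So under $(R_{r-1})$ and $(S_r)$, the condition \SC r means $F^1=F^r$. For $0<i<r$, the rule $[\mathfrak q]\mapsto[R/\mathfrak q]$ defines a surjection
\[ \varphi_i:A^i(R)\to F^i/F^{i+1}; \]
it is well defined because $[R/(\p,u)]=[R/\p]-[R/\p]=0$ in $G_0(R)$. This proves 4), and with it the ``if'' parts of 2) and 3).

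For the converses, $R$ is a normal domain, and it suffices to show that $\varphi_i$ is injective for $i\le2$, $i<r$. Let $\mathcal M^a$ be the category of modules supported in height at least $a$, and put $G^{a,b}=K_0(\mathcal M^a/\mathcal M^b)$ for $a\le b$. For $a<b$, localization and d\'evissage \cite[\S5, \S7.5]{Q} give an exact sequence
\[ \bigoplus_{\hgt\p=a}\kappa(\p)^\times\to G^{a+1,b}\to G^{a,b}, \]
in which the class of $u\in R\setminus\p$ is sent to $[R/(\p,u)]$.

Taking $(a,b)=(i-1,i+1)$ shows that $A^i(R)$ embeds in $G^{i-1,i+1}$. For $i=1$ the latter group is $G_0(R)/F^2$, as required.

For $i=2$, take $(a,b)=(0,3)$. An element of $\ker\varphi_2$ has the form $[R/(u)]-[R/(v)]$ in $G^{1,3}$, with $u,v\ne0$. Its image in $G^{1,2}$ is the divisor of $u/v$. This image is zero, because the element comes from cycles of height two. By normality $u/v$ is a unit, so the element is zero.
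\end{pf}

\begin{Ex}\rm
Let $R$ be the complete hypersurface over $\mathbb C$ defined by
\[ x^2+y^3+\sum_{i=1}^nu_iv_i\qquad\text{or}\qquad x^2+y^3+z^5+\sum_{i=1}^nu_iv_i. \]
We claim that $G_0(R)=\Z[R]$. For $n=0$ the ring is a one-dimensional domain or a two-dimensional factorial ring, so $G_0(R)=\Z[R]+\Z[k]$. Moreover $[k]=0$, because $2[k]=3[k]=0$ already over the quotient $\mathbb C[[t^2,t^3]]$. In general, $G_0(R)/\Z[R]$ is the Grothendieck group of the stable category of maximal Cohen--Macaulay modules. By Kn\"orrer periodicity \cite{Kn} it does not depend on $n$.

These singularities are isolated. So in each dimension $d\ge2$ we have a singular ring over which every maximal Cohen--Macaulay module is stably $\Omega^d(R/I)$ for an $\m$-primary ideal $I$.
\end{Ex}

For cones the behaviour is different. Let $X$ be a smooth irreducible projective variety of positive dimension over an algebraically closed field, with a fixed embedding and hyperplane class $h$. Let $F^i_X\subset K_0(X)$ be generated by the sheaves supported in codimension at least $i$, and put $\eta=1-[\OO_X(-1)]$.

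The natural map $\CH^i(X)\to F^i_X/F^{i+1}_X$ is surjective and sends $h^i$ to $\eta^i$. For $i\ge1$ its kernel is killed by $(i-1)!$ \cite[15.1.5, 15.3.6]{F}. For $i\le\dim X$, the degree of cycles factors through $F^i_X/F^{i+1}_X$, and it sends $\eta^i$ to $\deg X$.

\begin{Th}\label{cone}
Let $A$ be the homogeneous coordinate ring of $X$, let $R$ be its localization at the vertex, and let $r\le\depth R$. The following are equivalent.
\begin{enumerate}
\item[1)] $R$ satisfies \SC r.
\item[2)] $K_0(X)=\Z[\eta]+F^r_X$.
\item[3)] $F^i_X/F^{i+1}_X$ is generated by $\eta^i$ for $0\le i<r$.
\end{enumerate}
These conditions hold if $\CH^i(X)=\Z h^i$ for all $i<r$, and the converse is true for $r\le3$. They imply that $\deg X$ divides the degree of every subvariety of codimension less than $r$.
\end{Th}

\begin{pf}
Put $d=\dim R=\dim X+1$. The ring $R$ is regular away from $\m$, and $\depth R\ge r$. So $R_\p$ is regular for $\p\in\mathcal P_r$, and $\grade L\ge r$ is equivalent to $\dim L\le d-r$. Note also that $\eta$ is nilpotent.

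1) $\Rightarrow$ 2). For an $R$-module $M$ with an $\m$-stable filtration, let $\gamma(M)$ be the class of the sheaf of $\gr M$ in $K_0(X)/\eta K_0(X)$.

This class is independent of the filtration. Indeed, after a shift, two filtrations give nested extended Rees modules. Their quotient $N$ is killed by a power of the Rees variable $s$ of degree $-1$. By the snake lemma, the classes of the two associated graded modules differ by those of the cokernel and the kernel of $s$ on $N$. That difference is zero modulo shifts of the grading.

By the Artin--Rees lemma, $\gamma$ is additive. So it is a homomorphism on $G_0(R)$, and localizing graded modules shows that it is surjective. Since $\dim\gr L=\dim L$, it maps $F^r$ into the image of $F^r_X$. Theorem \ref{ring} now gives
\[ K_0(X)=\Z+F^r_X+\eta K_0(X). \]
Iterating this equality yields 2).

2) $\Rightarrow$ 1). We first check that graded modules generate $G_0(A)$, and hence $G_0(R)$. The specializations $s=0$ and $s=1$ induce the same map $G_0(A[s])\to G_0(A)$, since both are left inverse to the homotopy isomorphism $G_0(A)\to G_0(A[s])$. Applying them to the homogenization of $A/\p$ shows that $[A/\p]$ is the class of a graded module.

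By 2), the class of a graded module is a combination of shifts of $A$, graded modules of dimension at most $d-r$, and graded modules of finite length. Hence $G_0(R)=\Z[R]+F^r$, and Theorem \ref{ring} applies.

3) $\Rightarrow$ 2) follows by going down the filtration.

2) $\Rightarrow$ 3). Write a given element of $F^i_X$ as $\sum_{j<r}a_j\eta^j$ modulo $F^r_X$. Taking degrees successively in codimensions $0,\dots,i-1$ gives $a_j=0$ for $j<i$.

The remaining assertions follow from 3) and the facts recalled before the theorem.
\end{pf}

\begin{Cor}
The ring $R$ of Theorem \ref{cone} satisfies \SC d, where $d=\dim R$, only if it is regular.
\end{Cor}

\begin{pf}
Condition \SC d implies $(S_d)$, so $\depth R=d$ and Theorem \ref{cone} applies. A point of $X$ has codimension $d-1$ and degree $1$. Hence $\deg X=1$, and $X$ is a linear space.
\end{pf}

\begin{Ex}\rm
Let $X$ be a smooth complex quadric of dimension $n$. Then $\CH^i(X)=\Z h^i$ for $i<n/2$, and $X$ contains a linear space of codimension $\lceil n/2\rceil$. So the local ring of its cone satisfies \SC r exactly for $r\le\lceil n/2\rceil$. Thus \SC r does not imply \SC{r+1} for any $r$. Taking $n=3$ gives a four-dimensional factorial hypersurface with an isolated singularity which fails \SC3.
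\end{Ex}

\end{document}
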